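\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}

\title{A short proof of the EKR-module property of Peisert-type graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asgarli, Goryainov, Lin, and Yip showed that in a Peisert-type graph, the characteristic vector of any maximum clique lies in the rational span of those of the canonical cliques. Their proof and a shorter one by Li and Pantangi both pass through the spectrum of the graph. We give a two-paragraph proof that uses only the pigeonhole principle and the fact that two points lie on a unique line. The idea is to apply a standard count in the affine plane to the difference of two maximum cliques, so that all non-canonical lines cancel. The resulting linear combination is explicit.
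\end{abstract}

\maketitle

\section{Introduction}

In this paper, $q$ denotes an odd prime power, $\F_q$ the field of order $q$, and $\F_q^*$ its group of units. For a set $A$ of vertices in a graph $X$, we write $v_A$ for the characteristic vector of $A$. The largest size of a clique in $X$ is denoted by $\omega(X)$.

Suppose that certain cliques of $X$ are designated as canonical. Then $X$ has the \emph{strict Erd\H{o}s-Ko-Rado (EKR) property} if it has no other maximum cliques. It has the weaker \emph{EKR-module property} if, for every maximum clique $C$, the vector $v_C$ is a rational linear combination of the vectors $v_L$ with $L$ canonical. We are concerned with the following graphs.

\begin{defn}[{\cite[Definition 1.2]{AGLY}}]\label{defn:PT}
Let $m\leq q$, and let $S\subset \F_{q^2}^*$ consist of $m$ cosets of $\F_q^*$, one of which is $\F_q^*$ itself. The graph on $\F_{q^2}$ in which $x$ and $y$ are adjacent when $x-y\in S$ is a \emph{Peisert-type graph of type $(m,q)$}. Its \emph{canonical cliques} are the sets $a\F_q+b$ with $a\in S$ and $b\in\F_{q^2}$.
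\end{defn}

When $S$ is the set of nonzero squares, this is the Paley graph of order $q^2$, for which Blokhuis \cite{Blo84} established the strict-EKR property. Other Peisert-type graphs can have non-canonical maximum cliques. In response to a problem of Godsil and Meagher \cite[Problem 16.5.1]{GM}, Asgarli, Goryainov, Lin, and Yip proved that the weaker property always holds.

\begin{thm}[{\cite[Theorem 1.3]{AGLY}}]\label{thm:main}
Every Peisert-type graph has the EKR-module property.
\end{thm}

Our purpose is to give a simpler proof. Theorem~\ref{thm:main} is the case $K=\F_q$ of the following identity, which we verify directly from Definition~\ref{defn:PT}.

\begin{thm}\label{thm:identity}
Let $X$ be a Peisert-type graph of type $(m,q)$. Then $\omega(X)=q$, and any two maximum cliques $C$ and $K$ satisfy
\begin{equation}\label{eq:identity}
q\,(v_C-v_K)=\sum_{L\ \mathrm{canonical}}\bigl(|L\cap C|-|L\cap K|\bigr)\,v_L .
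\end{equation}
\end{thm}

The proof of Theorem~\ref{thm:main} in \cite{AGLY} identifies $X$ with the block graph of an orthogonal array, and thereby obtains its strong regularity and its spectrum. It then uses the equality case of the Delsarte-Hoffman bound to place a shift of $v_C$ in the $(q-m)$-eigenspace, and builds a basis of that eigenspace from canonical cliques by a dimension count. Li and Pantangi \cite[Section 7]{LP} gave a shorter proof, which is also spectral. The Paley case was treated earlier in \cite[Lemma 5.6]{Adm} and \cite{GL}. The proof below involves no orthogonal arrays, eigenvalues, characters, orthogonality, or dimension counts, and it quotes no other result.

We remark that both of its ingredients are standard, and that the same count has been used to study directions in affine planes, most closely by Ghidelli, Kiss, and Somlai \cite{GKS}; see Section~\ref{subsect:directions}. What we add is the application to the EKR-module property, which to our knowledge has not been noticed, and the shortcut of comparing two cliques.

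\subsection*{Outline of the paper}
Section~\ref{sect:prelim} fixes the geometric language and credits related work. Section~\ref{sect:proof} contains the proofs of Theorems~\ref{thm:identity} and~\ref{thm:main}. Section~\ref{sect:counterexamples} is a supplement, in which we answer a question from \cite{AGLY} about the coefficients.

\section{Preliminaries}\label{sect:prelim}

\subsection{Lines in $\F_{q^2}$}\label{subsect:lines}

A \emph{line} is a set $a\F_q+b$ with $a\in\F_{q^2}^*$ and $b\in\F_{q^2}$. Thus the canonical cliques are the lines with $a\in S$. For fixed $a$, the $q$ additive cosets of $a\F_q$ partition $\F_{q^2}$, and we call them \emph{parallel}. The $q+1$ multiplicative cosets of $\F_q^*$ partition $\F_{q^2}^*$, so each point lies on $q+1$ lines, and every other point lies on exactly one of these.

\subsection{Related work on directions}\label{subsect:directions}

Nothing in this subsection is needed for the proof. The description of cliques in Peisert-type graphs by their directions can be found in \cite{AY, Yip}. Our pigeonhole step is the equality case of the clique-coclique bound, and its conclusion is also recorded in \cite[Section 3]{AGLY}. Recovering a function by summing over the lines through a point is the usual inversion of the finite Radon transform; see Bolker \cite{Bol}.

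A direction is \emph{special} for a point set $A$ if the lines in that direction do not all meet $A$ in the same number of points. For planes of prime order, Kiss and Somlai \cite{KS} expressed $v_A$ as a rational combination of lines in the special directions. Ghidelli, Kiss, and Somlai \cite[Proposition 3.3]{GKS} made this explicit by summing over the lines through a point. Adriaensen, Csajb\'ok, and Weiner \cite[Lemma 2.1]{ACW} treated arbitrary affine planes by an orthogonal decomposition and a rank computation, and they used the same sum for three directions in \cite[Section 3]{ACW}.

The computation in \cite{GKS} does not depend on the order being prime, so it too could be combined with the pigeonhole step to yield Theorem~\ref{thm:main}. One would add up the contributions of the non-special directions and then express the resulting constant vector through canonical cliques. Taking the difference of two cliques makes both of these steps unnecessary.

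\section{The EKR-module property of Peisert-type graphs}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Let $a$ be any element of $\F_{q^2}^*\setminus S$; there is one because $m\leq q$. Since $a\F_q^*$ is disjoint from $S$, a clique has at most one point on each of the $q$ lines parallel to $a\F_q$. As $\F_q$ is a clique, it follows that $\omega(X)=q$ and that a maximum clique has exactly one point on each of these lines. Hence $|L\cap C|-|L\cap K|=1-1=0$ for every non-canonical line $L$, and we may extend the sum in \eqref{eq:identity} to all lines.

Now evaluate the extended sum at a point $x$. The lines through $x$ cover $x$ exactly $q+1$ times and every other point once, so the value is
\[
\sum_{L\ni x}|L\cap C|-\sum_{L\ni x}|L\cap K|
=\bigl(|C|+q\,v_C(x)\bigr)-\bigl(|K|+q\,v_K(x)\bigr)
=q\bigl(v_C(x)-v_K(x)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
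Take $K$ to be the canonical clique $\F_q$ in \eqref{eq:identity}, and solve for $v_C$.
\end{proof}

\begin{rem}
The argument applies without change when $q$ is even. More generally, it applies in any affine plane of order $q$, with the lines of $m$ parallel classes as the canonical cliques, where $1\leq m\leq q$.
\end{rem}

\section{Counterexamples for the distribution of coefficients}\label{sect:counterexamples}

Let $X$ be a Peisert-type graph of type $(m,q)$. For a set $A$ of $q$ vertices, put $\bar v_A=v_A-\frac1q\mathbf 1$, where $\mathbf 1$ is the all-ones vector. Discard one line from each parallel class of canonical cliques, and let $\mathcal B$ be the set of canonical cliques that remain. For $L\in\mathcal B$, let $L^*$ be the discarded line parallel to $L$. Up to a common scalar, the vectors $\bar v_L$ with $L\in\mathcal B$ are the basis considered in \cite[Proposition 4.5]{AGLY}.

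\begin{cor}\label{cor:coefficients}
Each maximum clique $C$ in $X$ has a unique expansion $\bar v_C=\sum_{L\in\mathcal B}b_L\bar v_L$, and its coefficients are
\[
b_L=\frac{|L\cap C|-|L^*\cap C|}{q}.
\]
\end{cor}

\begin{proof}
Write $v_C$ as in Theorem~\ref{thm:main} and subtract from each vector its mean. This expresses $\bar v_C$ through the vectors $\bar v_L$ with $L$ canonical. These sum to zero over each parallel class, so the discarded lines can be eliminated, and an expansion exists.

For $L,M\in\mathcal B$, the inner product of $\bar v_M$ with $v_L-v_{L^*}$ is $|L\cap M|-|L^*\cap M|$, which is $q$ if $M=L$ and $0$ otherwise. Taking the inner product of any expansion with $v_L-v_{L^*}$ therefore gives $|L\cap C|-|L^*\cap C|=q\,b_L$.
\end{proof}

The multiset of the coefficients $b_L$ is called the \emph{distribution} of $C$. It is asked in \cite[Question 6.1]{AGLY} whether all non-canonical maximum cliques through $0$ have the same distribution, and whether this is so for those avoiding $0$. Both answers are negative. Our example uses the subspace cliques of \cite[Section 5.1]{AGLY} and of Goryainov and Yip \cite[Section 3.2]{GY}.

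\begin{cor}\label{cor:counterexample}
Let $q=r^4$, where $r$ is an odd prime power. There is a Peisert-type graph of type $(r^3+1,q)$ with non-canonical maximum cliques $C_1$ and $C_2$ such that, for every choice of $\mathcal B$, no translate of $C_1$ has the same distribution as a translate of $C_2$.
\end{cor}

\begin{proof}
Fix $\alpha\in\F_{q^2}\setminus\F_q$ and a $3$-dimensional $\F_r$-subspace $U$ of $\F_q$ containing $\F_{r^2}$. Put
\[
S=\F_q^*\cup\bigcup_{u\in U}(u+\alpha)\F_q^*,\qquad
C_1=U+\alpha\F_r,\qquad
C_2=\F_{r^2}+\alpha\F_{r^2}.
\]
Then $S$ consists of $r^3+1$ cosets of $\F_q^*$. Both $C_1$ and $C_2$ are additive groups of order $q$ inside $S\cup\{0\}$, so they are maximum cliques. Neither is a line, since each contains $0$, $1$, and $\alpha$.

A line parallel to $\F_q$ meets a given translate of $C_1$ in $0$ or $r^3$ points, and both values occur. By Corollary~\ref{cor:coefficients}, this translate has a coefficient equal to $\pm1/r$. On the other hand, for each $a\neq0$ the set $C_2\cap a\F_q$ is a proper $\F_{r^2}$-subspace of $C_2$. Hence every line meets a translate of $C_2$ in at most $r^2$ points, and all coefficients of that translate have absolute value at most $1/r^2$.
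\end{proof}

The cliques $C_1$ and $C_2$ contain $0$, and their translates by any element outside $C_1\cup C_2$ avoid $0$. This settles both parts of the question.

\end{document}
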